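\documentclass[11pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathptmx}

\def\tri{\mathcal{T}}
\def\lay{\mathcal{L}}
\def\even{\mathfrak{e}}
\def\odd{\mathfrak{o}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal triangulations of lens spaces\\ via a pair of one-sided surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaco, Rubinstein and Tillmann showed that the minimal layered triangulation is the only minimal triangulation for an infinite family of lens spaces that includes $L(2n,1),$ $n\ge 2.$ This paper gives a short proof of their theorem. A two-colouring of the even edges of an arbitrary triangulation produces a pair of one-sided surfaces, and the lower bound follows by comparing this pair with the vertex links. The proof needs neither 0--efficiency nor a study of edges of low degree, and the triangulation is never modified.
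\end{abstract}


\section{Introduction}

The complexity of a closed 3--manifold is the least number of tetrahedra from which it can be assembled by pairing faces, and a triangulation attaining this number is called \emph{minimal}. Any explicit triangulation bounds the complexity from above, but matching lower bounds are hard to find. The first infinite families of closed manifolds of known complexity are due to Jaco, Rubinstein and Tillmann \cite{JRT}. This paper gives a new and much shorter proof of their main theorem, which covers the following lens spaces:

\begin{theorem}[\cite{JRT}]\label{thm:2n}
For $n\ge 2,$ the lens space $L(2n,1)$ has complexity $2n-3,$ and its only minimal triangulation is the minimal layered one.
\end{theorem}

\begin{theorem}[\cite{JRT}]\label{thm:uw}
For odd integers $u\ge 3$ and $w\ge 1,$ the lens space $L(uw+1,w)$ has complexity $u+w-3,$ and its only minimal triangulation is the minimal layered one.
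\end{theorem}

The families in Theorems 2 and 3 of \cite{JRT} are obtained from $(u,w)=(s+2,t+1)$ and $(u,w)=(s+1,t+2).$ Layered triangulations are recalled in Section~\ref{sec:layered}. Both theorems are instances of a conjecture of Jaco and Rubinstein; Matveev \cite{Mat} predicted the same values for the complexity.

\begin{conjecture}[\cite{JR:LT}]\label{conj}
Every minimal layered triangulation of a lens space is minimal. A lens space other than $S^3,$ $\R P^3$ and $L(3,1)$ has no further minimal triangulation.
\end{conjecture}

Let $M$ be a lens space whose fundamental group has even order, and let $\varphi\colon\pi_1(M)\to\Z_2$ be the non-trivial homomorphism. The edges of a one-vertex triangulation are loops, and they are called \emph{even} or \emph{odd} according to the value of $\varphi$ on them. The main theorem of \cite{JRT} is:

\begin{theorem}[\cite{JRT}, Theorem 5]\label{thm:main}
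Let $M$ be a lens space with fundamental group of even order. If a minimal layered triangulation of $M$ has at least as many even edges as odd edges, then Conjecture~\ref{conj} holds for $M.$
\end{theorem}

The proof in \cite{JRT} starts from the 0--efficiency of minimal triangulations \cite{JR}. It classifies edges of low degree, determines how layered solid tori can intersect, and ends with a counting argument and an induction over edge flips. Jaco, Rubinstein, Spreer and Tillmann \cite{JRST} and Nakamura \cite{Nak} later added compressions of surfaces to this method and extended it beyond lens spaces. Their proofs still rest on the results about low degree edges and intersections of layered solid tori. None of these tools is used here. We prove the following statement, which is implicit in \cite{JRT} and contained in \cite{JRST, Nak}, directly from the definitions.

\begin{theorem}\label{thm:bound}
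Let $M\neq\R P^3$ be a lens space with fundamental group of even order, and let $g$ be the least genus of a closed, connected, non-orientable surface embedded in $M.$ Then every triangulation of $M$ has at least $2g-3$ tetrahedra, and every triangulation with exactly $2g-3$ tetrahedra is layered.
\end{theorem}

There are three ingredients.

First, a suitable partition of the even edges into two colours gives two surfaces dual to $\varphi.$ Together they have as many cells as the vertex links, except that two discs are missing for each monochromatic tetrahedron with exactly two even edges. This forces at least $g-1$ such tetrahedra.

Second, Alexander duality provides a partition for which the number of these tetrahedra is at most the number of odd edges. Hence there are at least $g-1$ odd edges, and the lower bound follows from an Euler characteristic count. These two steps occupy Section~\ref{sec:surfaces}.

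Third, if equality holds, then the triangulation either is layered or yields $g+1$ disjoint one-sided curves on a surface of genus $g,$ which is impossible. This is shown in Section~\ref{sec:equality}.

Theorems \ref{thm:main}, \ref{thm:2n} and \ref{thm:uw} are deduced in Section~\ref{sec:main}. The only results quoted are the formula of Bredon and Wood for $g$ and Jaco and Rubinstein's description of the minimal layered triangulation. The work of these authors is also the starting point of \cite{JRT}.

Several ideas below come from earlier papers. The parity of edges, the three types of tetrahedra and the surface denoted $S_\emptyset$ are from \cite{JRT}. Compressing $S_\emptyset$ across even edges appears in \cite{JRST, Nak}, and our surfaces without octagons are among Nakamura's \emph{nearly canonical} surfaces. Octagons are familiar from almost normal surface theory \cite{Rub}. In their work on $L(3n,1),$ Hobkirk and Spreer \cite{HS} sort compression discs into two classes by a co-orientation, and they control separation by finding a vertex in each complementary region. Lemma~\ref{lem:chain} is akin to Burton's recognition of layered solid tori from chains in the face pairing graph \cite{Bur}. What appears to be new is the use of two complementary surfaces, the choice of colouring, and the treatment of equality.


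\section{Layered triangulations}
\label{sec:layered}

This section fixes conventions and states the two quoted results.

\subsection{Triangulations}

A triangulation of a closed 3--manifold $M$ is a finite set of tetrahedra, together with affine pairings of their faces, whose quotient is homeomorphic to $M.$ As $M$ is a manifold, no edge is identified with itself in reverse and each vertex link is a sphere. If there are $T$ tetrahedra and $V$ vertices, then $\chi(M)=0$ shows that there are $T+V$ edges. The edges and corners of a face or tetrahedron are always counted before identification. For instance, two opposite edges of a tetrahedron may be the same edge of $M.$

\subsection{Layered solid tori and lens spaces}
\label{subsec:layered}

The material in this subsection is from \cite{JR:LT}. Gluing face $012$ of a tetrahedron $0123$ to face $123$ by $(0,1,2)\mapsto(1,2,3)$ gives a solid torus. Its boundary has one vertex, three edges and two faces. Cutting such a boundary along two of its edges leaves a square with the third edge as a diagonal. To \emph{layer} along this edge is to glue two faces of a new tetrahedron onto the square, so that their common edge covers the diagonal. To \emph{fold} along it is to identify the two halves of the square by the reflection in the diagonal. A \emph{layered solid torus} is obtained from the one-tetrahedron solid torus by repeated layering, and folding it once gives a \emph{layered triangulation} of a lens space. Such a triangulation has one vertex.

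The \emph{weight} of an edge of a layered solid torus is the absolute value of its class in $H_1\cong\Z.$ The boundary weights of the one-tetrahedron solid torus are $\{1,2,3\}.$ Suppose the boundary weights are $a\ge b$ and $c.$ Then $c$ is one of $a+b$ and $a-b;$ let $c'$ be the other. Layering along the edge of weight $c$ creates one new edge and changes the boundary weights to $\{a,b,c'\}.$ Folding along it identifies the other two boundary edges and gives $L(c',b).$

A layered triangulation of a lens space is a \emph{minimal layered triangulation} if it has the fewest tetrahedra among the layered triangulations of that space.

\begin{theorem}[Jaco and Rubinstein \cite{JR:LT}]\label{thm:JR}
For $p\ge 4,$ the lens space $L(p,q)$ has a unique minimal layered triangulation. In its construction, one never layers or folds along the boundary edge of largest weight.
\end{theorem}

\subsection{Non-orientable surfaces in lens spaces}

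For $p$ even, let $N(p,q)$ be the least genus of a closed, connected, non-orientable surface embedded in $L(p,q).$ Here a surface of genus $g$ has Euler characteristic $2-g.$ We use the formula of \cite[Theorem 6.1]{BW} in its recursive form (see also \cite{LRS}).

\begin{theorem}[Bredon and Wood \cite{BW}]\label{thm:BW}
One has $N(2,1)=1,$ and $N(p+2q,q)=N(p,q)+1$ for all coprime positive integers $p$ and $q$ with $p$ even.
\end{theorem}

In particular, $N(p,q)\ge 2$ if $p\ge 4,$ since $L(p,q)$ can be written with $0<q<p/2.$


\section{Surfaces dual to the $\Z_2$--cohomology class}
\label{sec:surfaces}

In this section and the next, $M$ is a lens space with fundamental group of even order, and $\tri$ is any triangulation of $M,$ with $T$ tetrahedra and $V$ vertices. The least genus of a non-orientable surface in $M$ is denoted $g.$

\subsection{Colouring of edges}
\label{subsec:colouring}

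Fix a maximal tree $Y$ in the 1--skeleton, and represent the non-zero class $\varphi\in H^1(M;\Z_2)$ by a cocycle that vanishes on $Y.$ Call an edge \emph{even} or \emph{odd} according to the value of the cocycle. For $V=1,$ this is the parity of the introduction. Each face has one or three even edges, and each tetrahedron has one of three types:
\begin{itemize}
\item[] Type 1: the even edges are two opposite edges.
\item[] Type 2: the even edges are the three edges of a face.
\item[] Type 3: all six edges are even.
\end{itemize}
Let $A,$ $B$ and $C$ be the numbers of tetrahedra of types 1, 2 and 3, and let $\odd$ be the number of odd edges. Since $\varphi\neq0,$ not all tetrahedra have type 3.

\begin{definition}
A set $R$ of even edges is \emph{admissible} if every face with three even edges has all or none of them in $R.$ The set $\overline R$ of the remaining even edges is then admissible too. Let $m(R)$ be the number of tetrahedra of type 1 whose two even edges both lie in $R$ or both lie in $\overline R.$
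\end{definition}

An admissible set $R$ determines a surface as follows. Mark one point on each odd edge and two points on each edge of $R.$ The numbers of points on the sides of a face are $(0,0,0),$ $(1,1,0),$ $(1,1,2)$ or $(2,2,2).$ Join these points in pairs by disjoint arcs, each running between different sides; this takes zero, one, two or three arcs respectively. On the boundary of each tetrahedron the arcs close up to disjoint curves, and we span these by disjoint discs. The discs are:
\begin{center}
\begin{tabular}{l | l | l | l}
even edges in $R$ & none & exactly one & all\\
\hline
type 1 & one quadrilateral & two triangles & one octagon\\
type 2 & one triangle & & three triangles\\
type 3 & no disc & & four triangles
\end{tabular}
\end{center}
Each triangle cuts off one corner. The quadrilateral and the octagon each separate the two ends of one even edge from the two ends of the other. The discs fit together to form a closed embedded surface $S_R,$ possibly disconnected. It meets exactly the odd edges an odd number of times, so it is dual to $\varphi.$

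\subsection{Euler characteristics}

\begin{lemma}\label{lem:chi}
One has $\chi(S_\emptyset)=\odd-A-\frac{B}{2},$ and for every admissible set $R,$
$$\chi(S_R)+\chi(S_{\overline R})=2V-2m(R).$$
\end{lemma}

\begin{proof}
The surface $S_\emptyset$ has $\odd$ vertices, $\frac12(4A+3B)$ edges and $A+B$ discs. This gives the first formula.

The union of the vertex links has Euler characteristic $2V.$ It has two points on each edge, three arcs in each face and four discs in each tetrahedron. Taken together, $S_R$ and $S_{\overline R}$ also have two points on each edge and three arcs in each face. By the table, they have four discs in each tetrahedron, except for the $m(R)$ tetrahedra in which they have just a quadrilateral and an octagon.
\end{proof}

\begin{lemma}\label{lem:upper}
If $M\neq\R P^3$ and $R$ is admissible, then $\chi(S_R)\le 2-g+2\,|R\cap Y|.$
\end{lemma}

\begin{proof}
Some component of $S_R$ is non-zero in $H_2(M;\Z_2).$ It is non-orientable because $H_2(M;\Z)=0,$ so its Euler characteristic is at most $2-g.$ No component is a projective plane, since $g\ge2.$ It therefore suffices to show that at most $|R\cap Y|$ components are spheres.

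We claim that each component of $M\setminus S_R$ contains a vertex. Among the pieces into which $S_R$ cuts the tetrahedra, the only ones without a corner are the central pieces of tetrahedra with four triangles. A central piece meets all four faces. So if a component contained no vertex, then every neighbour of a tetrahedron meeting it would also meet it in a central piece. All tetrahedra would then have type 3, which proves the claim.

The edges of $Y$ outside $R$ are disjoint from $S_R.$ With the vertices, they form a forest having $|R\cap Y|+1$ components. Hence $M\setminus S_R$ has at most $|R\cap Y|+1$ components. Every sphere in $M$ separates, and the required bound follows.
\end{proof}

\subsection{Choice of colouring}

The four odd edges of a tetrahedron of type 1 form a closed curve on its boundary. Span this curve by a disc, called a \emph{square}. It cuts the tetrahedron into two halves, each containing the two faces at one of the even edges. Let $X\subset M$ be the 2--complex consisting of the vertices, the odd edges and the $A$ squares. Let $\Gamma$ be the graph with a node for each component of $M\setminus X$ and an arc for each square, joining the components on its two sides. It is connected, because the 1--skeleton of $X$ does not separate $M.$

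\begin{lemma}\label{lem:graph}
There is an admissible set $R$ with $m(R)\le b_1(\Gamma)\le\odd.$
\end{lemma}

\begin{proof}
Let $k$ be the number of nodes of $\Gamma.$ With rational coefficients, duality gives $H_3(M,X)\cong H^0(M\setminus X)\cong\Q^k,$ and the sequence
$$0\to H_3(M)\to H_3(M,X)\to H_2(X)\to H_2(M)=0$$
is exact. Hence $k-1=b_2(X).$ The 2--complex $X$ has $A$ two-cells and $\odd$ one-cells, so $b_2(X)\ge A-\odd.$ Thus $b_1(\Gamma)=A-k+1\le\odd.$

Colour the nodes of $\Gamma$ red and blue so that each arc of some maximal tree has ends of different colours. Let $R$ be the set of even edges whose interiors lie in red components of $M\setminus X.$ The interior of a face misses $X,$ so all even edges of a face have the same colour, and $R$ is admissible. The two even edges of a tetrahedron of type 1 lie on the two sides of its square. So only the $b_1(\Gamma)$ arcs outside the tree can contribute to $m(R).$
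\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{pro:bound}
If $M\neq \R P^3,$ then
\begin{equation}\label{eq:chain}
g-1\;\le\; b_1(\Gamma)\;\le\;\odd\;\le\; T-g+2-\tfrac{B}{2}-C.
\end{equation}
In particular, $T\ge 2g-3.$
\end{proposition}

\begin{proof}
Take $R$ as in Lemma~\ref{lem:graph}. Each of the $V-1$ edges of $Y$ lies in exactly one of $R$ and $\overline R,$ so Lemmas \ref{lem:chi} and \ref{lem:upper} give
$$2V-2m(R)=\chi(S_R)+\chi(S_{\overline R})\le 2(2-g)+2(V-1).$$
Hence $g-1\le m(R)\le b_1(\Gamma)\le\odd.$ The same two lemmas give $\odd-A-\frac B2=\chi(S_\emptyset)\le 2-g.$ Since $T=A+B+C,$ this is the last inequality in (\ref{eq:chain}).
\end{proof}


\section{Triangulations attaining the bound}
\label{sec:equality}

We keep the notation of Section~\ref{sec:surfaces}, and begin with a criterion for $\tri$ to be layered.

\subsection{Chains of tetrahedra}

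\begin{lemma}\label{lem:chain}
Suppose that all tetrahedra have type 1 and can be listed as $\Delta_1,\dots,\Delta_T$ so that
\begin{enumerate}
\item two faces of $\Delta_1$ that meet in an odd edge are glued to each other, and
\item for each $i<T,$ two faces of $\Delta_i$ are glued to two faces of $\Delta_{i+1}.$
\end{enumerate}
Then $\tri$ is layered.
\end{lemma}

\begin{proof}
Orient the tetrahedra by an orientation of $M.$ Call an affine bijection between two faces \emph{compatible} if it preserves the parity of edges and reverses the boundary orientation. All face pairings of $\tri$ are compatible. Each face has exactly one even edge, so there is exactly one compatible map between two given faces. A pairing of $\tri$ is therefore identified as soon as we exhibit a compatible map between the same faces.

Label $\Delta_1$ so that the faces in (1) are $012$ and $123$ and the even edges are $02$ and $13.$ The map $(0,1,2)\mapsto(1,2,3)$ is compatible, so this pairing produces the one-tetrahedron solid torus.

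Suppose that $\Delta_1,\dots,\Delta_i,$ with the pairings listed in (1) and (2) among them, form a layered solid torus, and that $i<T.$ Its boundary faces $f$ and $f'$ are glued to faces $F$ and $F'$ of $\Delta_{i+1}.$ The pairing $F\to f$ extends to a layering along the image of the edge $F\cap F'.$ This layering maps $F'$ to $f',$ and it reverses orientation on $F'$ because it does so on $F.$ It identifies each of the other two edges of $F'$ with the opposite edge of $\Delta_{i+1},$ which lies in $F.$ Opposite edges have equal parity, so the map $F'\to f'$ is compatible. Hence $\Delta_{i+1}$ is attached by a layering.

Finally, the two remaining faces of $\Delta_T$ are glued to each other. The fold along the even boundary edge is compatible, so it is this last pairing.
\end{proof}

\subsection{The case of equality}

\begin{lemma}\label{lem:tree}
Suppose $M\neq\R P^3$ and $T=2g-3.$ Then all tetrahedra have type 1, $\chi(S_\emptyset)=2-g,$ and the nodes of $\Gamma$ correspond to the even edges. Moreover, $\Gamma$ is a tree on $g-1$ nodes with one loop added at each node.
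\end{lemma}

\begin{proof}
By (\ref{eq:chain}), we have $B=C=0$ and $b_1(\Gamma)=\odd=g-1.$ So $\chi(S_\emptyset)=\odd-T=2-g.$ Each face and each half of a tetrahedron now has exactly one even edge, and the halves around an even edge make up one component of $M\setminus X.$ Thus the nodes of $\Gamma$ are the even edges and its arcs are the tetrahedra. There are $T+1-b_1(\Gamma)=g-1$ nodes. Hence $\tri$ has $2g-2=T+1$ edges, so $V=1$ and $Y$ has no edges.

Suppose that $\Gamma$ has no loop at the even edge $x.$ Then $x$ lies in $d$ distinct tetrahedra and $d$ distinct faces, where $d$ is its degree. The set $\{x\}$ is admissible, and $S_{\{x\}}$ has two more vertices, $d$ more edges and $d$ more discs than $S_\emptyset.$ So $\chi(S_{\{x\}})=4-g,$ contrary to Lemma~\ref{lem:upper}. Each of the $g-1$ nodes therefore carries a loop. As $b_1(\Gamma)=g-1,$ deleting one loop at each node leaves a tree.
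\end{proof}

\begin{proposition}\label{pro:equality}
If $M\neq\R P^3$ and $T=2g-3,$ then $\tri$ is layered.
\end{proposition}

\begin{proof}
The surface $S=S_\emptyset$ has one quadrilateral in each tetrahedron. In each quadrilateral, draw the two segments joining midpoints of opposite sides; they cross once. Each segment runs between the two faces at one even edge of the tetrahedron. The segments belonging to an even edge $x$ of $\tri$ close up to a curve $\gamma_x$ that goes once around $x.$ The crossings of these curves correspond to the arcs of $\Gamma.$ Since $\Gamma$ is connected, so is $S,$ and $H_1(S;\Z_2)$ has dimension $2-\chi(S)=g.$

By Lemma~\ref{lem:tree}, each $\gamma_x$ crosses itself exactly once. This crossing splits $\gamma_x$ into two simple closed curves, its \emph{lobes}, which become disjoint when their corners are rounded. Every lobe is one-sided in $S.$ To see this, co-orient $S$ along each segment of $\gamma_x$ towards the edge to which that segment belongs. These co-orientations agree across faces. At the self-crossing they are opposite, because the two even edges of a tetrahedron lie on opposite sides of its quadrilateral. So each lobe reverses the co-orientation of $S,$ and hence its orientation, as $M$ is orientable.

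Form a graph whose nodes are the $2(g-1)$ lobes and whose arcs are the $g-2$ crossings between lobes. These arcs correspond bijectively to the arcs of the tree in Lemma~\ref{lem:tree}, so the graph is a forest. It therefore has $g$ components. Suppose some lobe has two crossings. The two lobes that it crosses are distinct and disjoint. Adding one lobe from each of the other $g-1$ components gives $g+1$ pairwise disjoint one-sided curves in $S.$ Their intersection matrix modulo two is the identity, so they are linearly independent in $H_1(S;\Z_2),$ a contradiction.

Thus each lobe has at most one crossing, and the tree is a path $x_1,\dots,x_{g-1}.$ Let $\Delta_{2i-1}$ be the tetrahedron of the loop at $x_i,$ and let $\Delta_{2i}$ be the tetrahedron joining $x_i$ to $x_{i+1}.$ A lobe of $\gamma_{x_i}$ leaves $\Delta_{2i-1}$ along one segment and returns along the other, so it passes through two faces of $\Delta_{2i-1}$ that meet in an odd edge. If the lobe has no crossing, then these faces are glued to each other. Otherwise they are glued to two faces of the tetrahedron containing the crossing. Each of $\Delta_{2i-2}$ and $\Delta_{2i},$ when defined, arises in this way from one lobe of $\gamma_{x_i},$ and $\gamma_{x_1}$ has a lobe without crossings. So Lemma~\ref{lem:chain} applies.
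\end{proof}

Propositions \ref{pro:bound} and \ref{pro:equality} together prove Theorem~\ref{thm:bound}.


\section{Main result, consequences and examples}
\label{sec:main}

\subsection{The main result and a consequence}

It remains to read off $g$ from the minimal layered triangulation $\lay$ of $M.$ Write $\even(\lay)$ and $\odd(\lay)$ for its numbers of even and odd edges. Since $\lay$ has one vertex, it has $\even(\lay)+\odd(\lay)-1$ tetrahedra. The next lemma is known (see \cite[Section 4.3]{JRT}), and we derive it from Theorem~\ref{thm:BW}.

\begin{lemma}\label{lem:genus}
If $M\neq\R P^3,$ then $\even(\lay)=g-1.$
\end{lemma}

\begin{proof}
Consider the layered solid tori that occur in the construction of $\lay.$ The core of each generates $\pi_1(M),$ so the parity of an edge is the parity of its weight. Exactly one boundary weight is even. Call it $c,$ and call the others $a>b.$ Then $c=a\pm b,$ so $L(c,a)\cong L(c,b).$ We claim that the solid torus has $N(c,b)$ even edges.

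This holds for $\{1,2,3\}.$ Layering along an odd edge adds an odd edge and retains $c$ and one of $a$ and $b,$ so neither quantity changes. If one layers along the even edge, then $c=a-b$ by Theorem~\ref{thm:JR}. The new edge has even weight $c+2b,$ and both quantities increase by one by Theorem~\ref{thm:BW}. This proves the claim.

Since $\pi_1(M)$ has even order, the final fold is along the even edge, and again $c=a-b.$ The fold identifies only odd edges and gives $M=L(c+2b,b).$ Hence $g=N(c,b)+1=\even(\lay)+1.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $M\neq\R P^3.$ By hypothesis and Lemma~\ref{lem:genus}, $\lay$ has at most $2\even(\lay)-1=2g-3$ tetrahedra. By Theorem~\ref{thm:bound}, $\lay$ is minimal, it has exactly $2g-3$ tetrahedra, and every minimal triangulation of $M$ is layered. A minimal triangulation is thus a minimal layered triangulation, and so it is $\lay$ by Theorem~\ref{thm:JR}.

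For $\R P^3,$ the conjecture asserts only minimality. Folding $\{1,3,4\}$ along $4$ gives a layered triangulation of $\R P^3$ with two tetrahedra, so we must exclude a triangulation with one. Its tetrahedron would have type 1, since type 3 is impossible and the all-even face of a tetrahedron of type 2 would have no partner. If two paired faces meet in an odd edge, then the triangulation is layered by Lemma~\ref{lem:chain}. But folding $\{1,2,3\}$ gives a fundamental group of order $5,$ $4$ or $1.$ Otherwise each of the two face pairings fixes an even edge of the tetrahedron, which then has degree one. The fundamental group is generated by the two loops dual to the faces, and each of these is contractible because it encircles an edge of degree one. In neither case is the manifold $\R P^3.$
\end{proof}

\begin{corollary}[\cite{JRT}]
If $M\neq\R P^3,$ then $\even(\lay)\le\odd(\lay),$ with equality if and only if $M$ has complexity $2g-3.$
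\end{corollary}

\begin{proof}
By Lemma~\ref{lem:genus}, $\lay$ has $2g-3+\odd(\lay)-\even(\lay)$ tetrahedra. Now apply Theorem~\ref{thm:bound}.
\end{proof}

\subsection{Families of examples}

\begin{proof}[Proof of Theorems \ref{thm:2n} and \ref{thm:uw}]
Let $u\ge 3$ and $w\ge1$ be odd. Since $L(w+1,w)\cong L(w+1,1),$ Theorem~\ref{thm:BW} gives
$$g=N(uw+1,w)=\frac{u-1}{2}+N(w+1,1)=\frac{u+w}{2}.$$
Build a layered solid torus whose boundary weights run through $\{1,j,j+1\}$ for $2\le j\le w,$ and then through $\{w,\,jw+1,\,(j+1)w+1\}$ for $1\le j\le u-2.$ The first triple is $\{1,2,3\},$ and each triple accounts for one tetrahedron. Folding along the edge of weight $(u-2)w+1$ gives a layered triangulation of $L(uw+1,w)$ with $u+w-3=2g-3$ tetrahedra. By Theorems \ref{thm:bound} and \ref{thm:JR}, it is the minimal layered triangulation and the only minimal triangulation. Theorem~\ref{thm:2n} is the case $(u,w)=(2n-1,1).$
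\end{proof}


\end{document}
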